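\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Negative Dependence and Monotone Couplings for Mixtures of Determinantal Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinantal measure can be sampled by selecting eigenvectors of its kernel independently and then sampling from the projection onto their span. \cite{lyons2014} asks what happens when the eigenvectors are instead selected by a second determinantal measure. We answer this question. The resulting mixture is always strongly Rayleigh. It is determinantal for every orthonormal system if and only if the selecting kernel is diagonal or has rank at most one. We also give four commuting projections on six points whose determinantal measures admit no simultaneous monotone coupling. We do not settle Lyons' related question on union couplings, but we prove that no two-valued linear inequality can refute it.
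\end{abstract}

\section{Introduction}
Determinantal measures are a standard model of random sets whose points repel one another. One of the most useful facts about them is that they can be sampled in two steps \citep{shirai2003,hough2006}. First, each eigenvector of the kernel is kept independently, with probability equal to its eigenvalue. Second, a set is drawn from the determinantal measure of the projection onto the vectors which were kept. Independent selection is itself determinantal, with a diagonal kernel. In his address to the International Congress of Mathematicians, \citet[Section 2.5]{lyons2014} asks whether the first step can use a general determinantal measure. He continues, ``If such a mixture is not necessarily determinantal, must it be strongly Rayleigh or at least have negative correlations?''

In this paper, we answer both parts of this question. The mixture is always strongly Rayleigh, and so it is negatively associated and has negative correlations. On the other hand, it is rarely determinantal. If the selecting kernel is neither diagonal nor of rank at most one, then some orthonormal system produces a mixture which has no determinantal kernel, Hermitian or otherwise. With $d$ vectors and a finite ground set of at least $d+2$ points, almost every orthonormal system does so.

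Our starting point is to describe the selection by its inclusion probabilities instead of by the probability of each selected set. The two descriptions are related by M\"obius inversion, and the mixture depends on the first in a simple way. This lets us find four points on which a determinantal kernel would have to satisfy an identity that every correlation in the selection violates. The proof of negative dependence is short and uses established tools from the theory of stable polynomials.

We then ask whether the second sampling step can be carried out for many selections at once, so that keeping more vectors always yields a larger set. \cite{lyons2003} shows that this is possible for two nested selections. We show that it can fail for four selections which form a diamond. The obstruction is a linear inequality whose slack takes two values. We had hoped to also decide whether the measure of an orthogonal sum is always a union of the measures of its summands, which is the union coupling question of \cite{lyons2003}. We fall short of this. What we prove is that an inequality with two-valued slack cannot give a counterexample to it.

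Section \ref{setup} contains the definitions and the known results that we use. Section \ref{mixtures} answers the mixture question, and Section \ref{couplings} studies couplings. Section \ref{discussion} closes with a discussion and a review of earlier work. Proofs are in the appendix.

\section{Determinantal Measures and Mixtures}\label{setup}

\subsection{Model}
Let $E$ be a finite or countable set with typical elements $x$ and $y$, and let $A$ denote a random subset of $E$. Inner products on the complex space $\ell^2(E)$ are linear in the first argument. For a matrix $M$, we write $M_{S,J}$ for the submatrix with rows $S$ and columns $J$, and $M_S$ for $M_{S,S}$. An empty determinant equals one.

\begin{dfn}
The law of $A$ is \textbf{determinantal} if there is a complex matrix $K$, called a kernel, such that $\bP(S\subseteq A)=\det K_S$ for every finite $S\subseteq E$.
\end{dfn}

We do not require kernels to be Hermitian, which makes our negative results stronger. Every positive contraction $K$, meaning a self-adjoint operator with $0\le K\le \Id$, is the kernel of a unique probability measure $\bP^K$ \citep{lyons2003}. When $K$ is the orthogonal projection onto a closed subspace $H$, we write $\bP^H$. If $H$ has finite dimension, a sample from $\bP^H$ has exactly $\dim H$ points.

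Let $D$ be either $\{1,\dots,d\}$ or $\{1,2,\dots\}$, and let $(v_k)_{k\in D}$ be an orthonormal system in $\ell^2(E)$. We identify the system with the matrix $V$ whose columns are the $v_k$. For $I\subseteq D$, let $H_I$ be the closed span of $\{v_k:k\in I\}$.

\begin{dfn}
A \textbf{selection rule} is the law $\mu$ of a random subset $I$ of $D$. The \textbf{mixture} of $\mu$ and $V$ is the probability measure
\begin{equation}
\mu V=\int \bP^{H_I}\,d\mu(I).
\end{equation}
\end{dfn}

\begin{dfn}
A polynomial is \textbf{stable} if it is nonzero whenever all of its variables have positive imaginary part. The law of $A$ is \textbf{strongly Rayleigh} if the polynomial $\bE\prod_{x\in A\cap F}z_x$ is stable for every finite $F\subseteq E$.
\end{dfn}

\subsection{Known Results}
We first recall the case of independent selection.

\begin{thm}[\cite{shirai2003,hough2006}]\label{independent}
If $\mu$ keeps each $k\in D$ independently with probability $p_k$, then $\mu V=\bP^K$ for $K=\sum_k p_kv_kv_k^*$.
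\end{thm}

A law is negatively associated if any two bounded increasing functions of disjoint finite sets of coordinates have non-positive covariance. This implies negative correlations in the sense of \cite{lyons2014}, namely $\bP(S\cup T\subseteq A)\le \bP(S\subseteq A)\bP(T\subseteq A)$ for disjoint finite $S$ and $T$.

\begin{thm}[\cite{borcea2009}]\label{bbl}
For every positive contraction $K$, the measure $\bP^K$ is strongly Rayleigh. Every strongly Rayleigh measure is negatively associated.
\end{thm}

Lastly, determinantal measures grow with their subspaces.

\begin{thm}[\cite{lyons2003}]\label{domination}
If $H\subseteq H'$, then there are jointly distributed random sets $A$ and $A'$ with laws $\bP^H$ and $\bP^{H'}$ such that $A\subseteq A'$ almost surely.
\end{thm}

\section{The Mixture Question}\label{mixtures}
We begin with a change of variables. For finite $J\subseteq D$ and finite $S\subseteq E$, define the inclusion probabilities $m(J)=\mu(J\subseteq I)$ and $\rho(S)=\mu V(S\subseteq A)$.

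\begin{lem}\label{inclusion}
For every selection rule, every orthonormal system, and every finite $S\subseteq E$,
\begin{equation}\label{rho}
\rho(S)=\sum_{J\subseteq D:\,|J|=|S|}m(J)\,|\det V_{S,J}|^2.
\end{equation}
\end{lem}

Suppose that $\mu=\bP^Q$, so that $m(J)=\det Q_J$. Let $\bar K=\sum_k Q(k,k)v_kv_k^*$ be the kernel produced by independent selection with the same marginals. Equation \ref{rho} gives $\rho(\{x\})=\bar K(x,x)$ and
\begin{equation}\label{pairs}
\rho(\{x,y\})=\det \bar K_{\{x,y\}}-\sum_{k<l}|Q(k,l)|^2\,|v_k(x)v_l(y)-v_l(x)v_k(y)|^2.
\end{equation}
Thus repulsion among the vectors adds to the repulsion between any two points. Our first theorem extends this observation from pairs to the strong Rayleigh property.

\begin{thm}\label{rayleigh}
If the selection rule $\mu$ is strongly Rayleigh, then $\mu V$ is strongly Rayleigh for every orthonormal system $V$. In particular, for every positive contraction $Q$ on $\ell^2(D)$, the mixture $\bP^QV$ is strongly Rayleigh, is negatively associated, and has negative correlations.
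\end{thm}

\subsection{Determinantal Mixtures}
Equation \ref{pairs} shows that $\bar K$ is usually not a kernel of the mixture. It does not rule out some other kernel, and another kernel can indeed exist. If $Q$ has rank one, then at most one vector is kept, the mixture has at most one point, and every such law is determinantal. We therefore need a restriction which all kernels must obey. Four points are enough for this. For $2\times2$ matrices, write
\begin{equation}
\Delta(X,Y)=\tr X\,\tr Y-\tr(XY).
\end{equation}

\begin{lem}\label{fourpoint}
Let $s_1,\dots,s_4\in\mathbb{C}^2$ be row vectors such that the matrices $X_x=s_x^*s_x$ are linearly independent. Let $N$ be a $2\times2$ matrix and let $\kappa\ne0$. Suppose that a complex $4\times4$ matrix $K$ satisfies the following.
\begin{enumerate}
\item $K(x,x)=\tr(NX_x)$ for all $x$.
\item $\det K_{\{x,y\}}=\kappa\,\Delta(X_x,X_y)$ for all $x\ne y$.
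\item $\det K_S=0$ whenever $|S|\ge3$.
\end{enumerate}
Then $\kappa=\det N$.
\end{lem}

The three conditions describe the inclusion probabilities of a mixture on four points whose rows of $V$ lie in a common plane. For a suitable plane, $\det N-\kappa$ is a sum of the numbers $|Q(k,l)|^2$, $k<l$, with strictly positive weights. A single orthonormal system therefore detects every off-diagonal entry of $Q$, provided that $\kappa\neq0$. This leads to our characterization.

\begin{thm}\label{characterization}
Let $Q$ be a positive contraction on $\ell^2(D)$. The two statements below are equivalent.
\begin{enumerate}
\item The mixture $\bP^QV$ is determinantal for every $E$ and every orthonormal system $V$ in $\ell^2(E)$ indexed by $D$.
\item $Q$ is diagonal or has rank at most one.
\end{enumerate}
Further, if the second statement fails, $|D|=d$, and $d+2\le|E|<\infty$, then $\bP^QV$ is not determinantal for almost every $V$ under the unitarily invariant measure.
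\end{thm}

Theorems \ref{rayleigh} and \ref{characterization} together answer the question of \cite{lyons2014}. The second is also a converse to Theorem \ref{independent}. Among the selection rules $\bP^Q$ which can keep two vectors at once, only the independent ones always produce a determinantal measure.

\section{Couplings}\label{couplings}
So far we have studied the law of the mixture. We now turn to the joint behavior of its components. By Theorem \ref{domination}, the map $I\mapsto\bP^{H_I}$ is stochastically increasing. One might hope that it is generated by a random increasing map from subsets of $D$ to subsets of $E$. The next definition asks for this only on a given collection of selections.

\begin{dfn}
Let $\mathcal{T}$ be a finite partially ordered set and let $t\mapsto I_t\subseteq D$ be order preserving. A \textbf{monotone coupling} is a family of jointly distributed random sets $(A_t)_{t\in\mathcal{T}}$ such that $A_t$ has law $\bP^{H_{I_t}}$ and $A_s\subseteq A_t$ almost surely whenever $s\le t$.
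\end{dfn}

Consider the following example. Let $E=L\cup R$, where $L$ and $R$ are disjoint copies of $\mathbb{Z}_3$. Put $\omega=e^{2\pi i/3}$ and $\zeta=e^{-i\pi/12}$. For $k\in\mathbb{Z}_3$, let $f_k(x)=\omega^{kx}/\sqrt3$ on $L$ and $f_k=0$ on $R$. Define $g_k$ in the same way with $L$ and $R$ exchanged. Our orthonormal system is
\begin{equation}\label{system}
v_1=\frac{f_1+\zeta g_1}{\sqrt2},\qquad v_2=\frac{f_2+\bar\zeta g_2}{\sqrt2},\qquad v_3=f_0,\qquad v_4=g_0.
\end{equation}

\begin{prop}\label{diamond}
For the system in Equation \ref{system}, the selections $\{1,2\}$, $\{1,2,3\}$, $\{1,2,4\}$, and $\{1,2,3,4\}$, ordered by inclusion, have no monotone coupling.
\end{prop}

The four projections commute, and they are real because $v_2=\bar v_1$. To see the idea of the proof, let $x$ be the point added by $v_3$ and let $y$ be the point added by $v_4$. Neither point is visible in any one of the four sets. However, M\"obius inversion over the diamond expresses their joint law in terms of the four prescribed laws, and it forces $y-x$ to be uniform on $\mathbb{Z}_3$. The sums modulo three of the two middle sets are too concentrated for their difference to be uniform.

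The example determines the bounded orders on which Theorem \ref{domination} has a simultaneous version.

\begin{thm}\label{chains}
Let $\mathcal{T}$ be a finite partially ordered set with a least and a greatest element. A monotone coupling exists for every finite $E$, every orthonormal system in $\ell^2(E)$, and every order preserving map $t\mapsto I_t$ if and only if $\mathcal{T}$ is a chain.
\end{thm}

We end this section with the union coupling question. Given orthogonal subspaces $G_1$ and $G_2$, \cite{lyons2003,lyons2014} asks whether $\bP^{G_1}$ and $\bP^{G_2}$ can be coupled so that their union has law $\bP^{G_1\oplus G_2}$. Let $E$ be finite and put $G_3=(G_1\oplus G_2)^\perp$. The complement of a sample from $\bP^H$ has law $\bP^{H^\perp}$ \citep{lyons2003}. So the question asks for a random ordered partition $(A_1,A_2,A_3)$ of $E$ in which $A_i$ has law $\bP^{G_i}$.

Call a partition \textbf{admissible} if $\bP^{G_i}(A_i)>0$ for each $i$, and let $\bE_i$ denote expectation under $\bP^{G_i}$. By Farkas' lemma, the random partition fails to exist exactly when there are real functions $\phi_1,\phi_2,\phi_3$ on subsets of $E$ such that $\sum_i\phi_i(A_i)\ge0$ on every admissible partition while $\sum_i\bE_i\phi_i<0$. The inequality behind Proposition \ref{diamond} is the analogue of such a certificate for the diamond, and its slack is always zero or three. Our last result shows that nothing this simple refutes the union coupling.

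\begin{prop}\label{twovalued}
Let $E$ be finite and let $\ell^2(E)=G_1\oplus G_2\oplus G_3$ be an orthogonal decomposition. If $\alpha\le\beta$ and $\sum_i\phi_i(A_i)\in\{\alpha,\beta\}$ on every admissible partition, then $\alpha\le\sum_i\bE_i\phi_i\le\beta$.
\end{prop}

\section{Discussion}\label{discussion}
We have shown that determinantal selection of eigenvectors preserves the strong Rayleigh property, and that it preserves the determinantal form for all orthonormal systems only in two degenerate cases. Since Theorem \ref{rayleigh} applies to every strongly Rayleigh selection rule, it can be iterated. One can use the sampled set to select vectors from a new orthonormal system, sample again, and so on. Every law along the way is strongly Rayleigh, although the determinantal form is typically lost at the first step.

The union coupling question remains open. Proposition \ref{diamond} is not a counterexample to it, because the diamond prescribes the laws of two overlapping selections, neither of which contains the other. Proposition \ref{twovalued} is not a proof of it, because a certificate may take three or more values.

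\subsection{Related Literature}
The paper draws on two lines of work. The first concerns mixtures and negative dependence. Theorem \ref{independent} goes back to \cite{shirai2003} and \cite{hough2006}, and our formulation follows \cite{lyons2014}. The theory of strongly Rayleigh measures is due to \cite{borcea2009}. The technique behind Theorem \ref{rayleigh} is not ours. \cite{borcea2008} prove stability of mixed determinants, and for a determinantal selection rule the polynomial we study is a close relative of theirs. \cite{marcus2015} study expected characteristic polynomials of independent sums by differentiating a determinant, and \cite{anari2014} extend this to strongly Rayleigh selections. Our contribution to Theorem \ref{rayleigh} is to apply this technique to Lyons' question. Lemma \ref{fourpoint} is an identity among principal minors, a subject studied in general by \cite{lin2009}, whose closedness theorem we use. We know of no earlier version of Theorem \ref{characterization}.

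The second line of work concerns couplings. \cite{fill2001} develop the distinction between stochastic monotonicity and its realization by a single coupling, and the diamond is a basic obstruction in their theory. Proposition \ref{diamond} shows that this obstruction occurs among determinantal measures with commuting kernels. \cite{lyons2003} also discusses complete couplings, in which one random partition produces the law of every sum of the given subspaces. A monotone coupling asks for less. \cite{lyonsthom2016} construct invariant monotone couplings of pairs on sofic groups. The inequality for residues in our proof is the one behind the fractional cuts of \cite{gomory1958}. It appears as a Bell inequality in \cite{barrett2006}, and our example can be read as a Bell experiment in which $L$ and $R$ each choose whether to keep their constant vector.

\appendix

\section{Preliminary Results}

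\subsection{Proof of Lemma \ref{inclusion}}
The projection onto $H_I$ has entries $\sum_{k\in I}v_k(x)\overline{v_k(y)}$. For finite $I$, the Cauchy--Binet formula gives
\begin{equation*}
\bP^{H_I}(S\subseteq A)=\det\big(V_{S,I}V_{S,I}^*\big)=\sum_{J:\,|J|=|S|}\one\{J\subseteq I\}\,|\det V_{S,J}|^2.
\end{equation*}
For infinite $I$, apply this to $I\cap\{1,\dots,n\}$ and let $n\to\infty$. The terms are non-negative, so we may integrate them one at a time against $\mu$. This gives Equation \ref{rho}. \qed

\subsection{Generating Polynomials}
Let $F\subseteq E$ be finite. Writing $z_x=1+(z_x-1)$ and expanding gives, for any random set,
\begin{equation}\label{expand}
\bE\prod_{x\in A\cap F}z_x=\sum_{S\subseteq F}\bP(S\subseteq A)\prod_{x\in S}(z_x-1).
\end{equation}
Now suppose that $D$ is finite. Let $Z$ be the diagonal matrix with entries $(z_x)_{x\in F}$, and define the $D\times D$ matrix $M(z)=\Id+V_{F,D}^*(Z-\Id)V_{F,D}$. Under $\bP^{H_I}$, the right side of Equation \ref{expand} is the principal minor expansion of $\det(\Id+(Z-\Id)V_{F,I}V_{F,I}^*)$. The identity $\det(\Id+XY)=\det(\Id+YX)$ then gives
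\begin{equation}\label{generating}
\int\prod_{x\in A\cap F}z_x\,d\bP^{H_I}(A)=\det M(z)_I.
\end{equation}
When $F=E$, we have $M(z)=V^*ZV$.

\subsection{Proof of Lemma \ref{fourpoint}}
We first record some facts about the symmetric bilinear form $\Delta$. Since $\adj X=(\tr X)\Id-X$ for $2\times2$ matrices,
\begin{equation*}
\Delta(X,Y)=\tr\big((\adj X)Y\big),\qquad \Delta(X,X)=2\det X,\qquad \Delta(\Id,Y)=\tr Y.
\end{equation*}
The first identity shows that $\Delta$ is nondegenerate. Also, $\Delta(X_x,X_y)=\|s_x\|^2\|s_y\|^2-|s_xs_y^*|^2$. This is nonzero for $x\ne y$, as parallel vectors would make $X_x$ and $X_y$ linearly dependent. Hence every $2\times2$ principal minor of $K$ is nonzero.

We next show that $K$ has rank two. Let $C$ be the Schur complement of $K_{\{1,2\}}$ in $K$, indexed by $\{3,4\}$. Let $K^0$ be obtained from $K$ by subtracting $C$ from the block $K_{\{3,4\}}$. Then $K^0$ has rank two, so $K^0(x,y)=a_xb_y$ for row vectors $a_x$ and column vectors $b_y$ in $\mathbb{C}^2$. The vanishing of the minors on $\{1,2,3\}$, $\{1,2,4\}$, and $\{1,2,3,4\}$ gives
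\begin{equation*}
C(3,3)=C(4,4)=C(3,4)C(4,3)=0.
\end{equation*}
Transposing $K$ does not change its principal minors, so we may assume that $C(4,3)=0$. The matrices $K$ and $K^0$ then differ at most in the entry $(3,4)$. Their minors on $\{1,4\}$ and $\{1,3\}$ agree and are nonzero. Thus $a_1,a_4$ are linearly independent and so are $b_1,b_3$, which gives $\det K^0_{\{1,4\},\{1,3\}}\neq0$. Expanding in the entry $(3,4)$, we get
\begin{equation*}
0=\det K_{\{1,3,4\}}=\det K^0_{\{1,3,4\}}-C(3,4)\det K^0_{\{1,4\},\{1,3\}}.
\end{equation*}
The first term on the right is zero. Hence $C(3,4)=0$ and $K=K^0$.

Now put $Y_x=b_xa_x$. Then $\tr Y_x=K(x,x)$ and $\tr(Y_xY_y)=K(x,y)K(y,x)$. It follows that $\Delta(Y_x,Y_y)=\kappa\Delta(X_x,X_y)$ for all $x$ and $y$, where both sides are zero if $x=y$. The $X_x$ form a basis of the $2\times2$ matrices. Let $\Lambda$ be the linear map which sends $X_x$ to $Y_x$. By linearity,
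\begin{equation*}
\tr(\Lambda X)=\tr(NX)\qquad\text{and}\qquad\Delta(\Lambda X,\Lambda Y)=\kappa\,\Delta(X,Y)
\end{equation*}
for all $X$ and $Y$. As $\kappa\Delta$ is nondegenerate, $\Lambda$ is invertible. Let $B=\Lambda^{-1}(\Id)$. For every $X$,
\begin{equation*}
\kappa\tr\big((\adj B)X\big)=\Delta(\Id,\Lambda X)=\tr(\Lambda X)=\tr(NX).
\end{equation*}
So $\adj B=N/\kappa$, and therefore $\det B=\det N/\kappa^2$. Finally,
\begin{equation*}
2=\Delta(\Id,\Id)=\kappa\,\Delta(B,B)=2\kappa\det B=2\det N/\kappa,
\end{equation*}
which is the claim. \qed

\section{Omitted Proofs}

\subsection{Proof of Theorem \ref{rayleigh}}
We use the following standard facts, which come from the theorems of Gauss--Lucas and Hurwitz (see \cite{borcea2009}). The class consisting of the stable polynomials and the zero polynomial is closed under products, partial derivatives, setting a variable equal to a real number, and coefficientwise limits of bounded degree.

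Fix a finite $F\subseteq E$ and first suppose that $D=\{1,\dots,d\}$. Introduce variables $w_1,\dots,w_d$ and let $W$ be the diagonal matrix with these entries. By assumption,
\begin{equation*}
g(w)=\sum_{I\subseteq D}\mu(I)\prod_{k\in I}w_k
\end{equation*}
is stable. If all $w_k$ and $z_x$ have positive imaginary part, then every nonzero $u\in\mathbb{C}^D$ satisfies
\begin{equation*}
\operatorname{Im}\big\langle(W+M(z))u,u\big\rangle=\sum_{k\in D}(\operatorname{Im}w_k)|u_k|^2+\sum_{x\in F}(\operatorname{Im}z_x)|(Vu)(x)|^2>0.
\end{equation*}
So $W+M(z)$ is invertible. This shows that
\begin{equation*}
\det(W+M(z))=\sum_{J\subseteq D}\det M(z)_J\prod_{k\notin J}w_k
\end{equation*}
is stable in $(w,z)$. In the product $g(w)\det(W+M(z))$, the term indexed by $(I,J)$ has the monomial $w_1\cdots w_d$ exactly when $I=J$. Hence
\begin{equation*}
\frac{\partial^d}{\partial w_1\cdots\partial w_d}\Big[g(w)\det(W+M(z))\Big]\Big|_{w=0}=\sum_{I\subseteq D}\mu(I)\det M(z)_I.
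\end{equation*}
The left side is stable or zero. By Equation \ref{generating}, the right side is the generating polynomial of $A\cap F$ under $\mu V$. It equals one when every $z_x=1$, so it is stable.

Now suppose that $D$ is infinite. Let $\mu_n$ be the law of $I\cap\{1,\dots,n\}$, which is strongly Rayleigh. By Lemma \ref{inclusion} and monotone convergence, the inclusion probabilities of $\mu_nV$ converge to those of $\mu V$. By Equation \ref{expand}, the generating polynomials on $F$ converge coefficientwise. The limit is not the zero polynomial, so it is stable. The remaining claims follow from Theorem \ref{bbl}. \qed

\subsection{Proof of Theorem \ref{characterization}}
Suppose that the second statement holds. If $Q$ is diagonal, then the selection is independent and Theorem \ref{independent} applies. If $Q$ has rank at most one, then $m(J)=0$ for $|J|\ge2$. By Lemma \ref{inclusion}, $\rho(S)=0$ for $|S|\ge2$, and so $K(x,y)=\sqrt{\rho(\{x\})\rho(\{y\})}$ is a kernel of the mixture.

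Now suppose that $Q$ is not diagonal and has rank at least two. We construct a system $V$ which does not depend on $Q$. Let $b$ and $c$ be a real orthonormal basis of the plane in $\ell^2(D)$ spanned by $(2^{-k})_{k\in D}$ and $(3^{-k})_{k\in D}$. For $k\ne l$, the number $\delta_{kl}=b_kc_l-b_lc_k$ is a nonzero multiple of $2^{-k}3^{-l}-2^{-l}3^{-k}$, so $\delta_{kl}\ne0$.

Let $t_1,\dots,t_4$ be the row vectors $(1,0)$, $(0,1)$, $(1,1)$, and $(1,i)$. The matrices $t_x^*t_x$ are linearly independent and their sum $\Sigma$ is positive definite. Put $s_x=t_x\Sigma^{-1/2}$. The matrices $X_x=s_x^*s_x$ are then linearly independent and sum to $\Id$. Let $E'$ index an orthonormal basis $(e_y)_{y\in E'}$ of $\{b,c\}^\perp$, and let $E$ be the disjoint union of $\{1,2,3,4\}$ and $E'$. Define $V:\ell^2(D)\to\ell^2(E)$ by
\begin{equation*}
(Vu)(x)=s_x\begin{pmatrix}\langle u,b\rangle\\ \langle u,c\rangle\end{pmatrix}\ \text{ for }x\in\{1,2,3,4\},\qquad (Vu)(y)=\langle u,e_y\rangle\ \text{ for }y\in E'.
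\end{equation*}
Since $\sum_xX_x=\Id$, this map is an isometry, so its columns are orthonormal. Writing $r_k=(b_k,c_k)^T$, we have $v_k(x)=s_xr_k$ for $x\in\{1,2,3,4\}$.

We now apply Lemma \ref{inclusion} on these four points. Define
\begin{equation*}
N=\sum_kQ(k,k)\,r_kr_k^T\qquad\text{and}\qquad\kappa=\sum_{k<l}\det Q_{\{k,l\}}\,\delta_{kl}^2.
\end{equation*}
For single points, $\rho(\{x\})=\tr(NX_x)$. For pairs, $|\det V_{\{x,y\},\{k,l\}}|^2=\Delta(X_x,X_y)\delta_{kl}^2$, and so $\rho(\{x,y\})=\kappa\Delta(X_x,X_y)$. The four rows of $V$ span a plane, so $\rho(S)=0$ when $S$ consists of three or four of the points. A positive semidefinite operator of rank at least two has a positive $2\times2$ principal minor. Thus $\kappa>0$.

If the mixture had a kernel, its restriction to the four points would satisfy the conditions of Lemma \ref{fourpoint}, and we would have $\kappa=\det N$. However, the Cauchy--Binet formula gives $\det N=\sum_{k<l}Q(k,k)Q(l,l)\delta_{kl}^2$. Since $Q$ is not diagonal,
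\begin{equation*}
\det N-\kappa=\sum_{k<l}|Q(k,l)|^2\,\delta_{kl}^2>0.
\end{equation*}
So $\bP^QV$ is not determinantal.

It remains to prove the last claim. When $|D|=d$, the construction uses $4+(d-2)=d+2$ points. Adding zero rows gives an example $V_0$ on any larger finite $E$. \cite{lin2009} prove that the set of vectors of principal minors of complex $E\times E$ matrices is closed. It is the image of a polynomial map, so it is constructible, and hence it is Zariski closed. There is therefore a polynomial $p$ which vanishes on this set but not at the vector $(\rho(S))_{S\subseteq E}$ of the mixture $\bP^QV_0$. By Lemma \ref{inclusion}, $p((\rho(S))_{S\subseteq E})$ is a real analytic function of $V$ on the connected manifold of complex $E\times d$ matrices with orthonormal columns. This function is not identically zero, so its zero set is null. Every $V$ with a determinantal mixture lies in that zero set. \qed

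\subsection{Proof of Proposition \ref{diamond}}
Suppose that $(A_{12},A_{123},A_{124},A_{1234})$ is a monotone coupling. These sets have $2$, $3$, $3$, and $4$ points. So $A_{123}=A_{12}\cup\{x\}$ and $A_{124}=A_{12}\cup\{y\}$ for random points $x,y\notin A_{12}$. For every $e\in E$,
\begin{equation*}
\bP(x=e)=\bP(e\in A_{123})-\bP(e\in A_{12})=|v_3(e)|^2.
\end{equation*}
Thus $x\in L$ almost surely. In the same way, $y\in R$. It follows that $x\ne y$ and $A_{1234}=A_{12}\cup\{x,y\}$.

We first find the joint law of $x$ and $y$. Fix $e\in L$ and $e'\in R$, and put $S=\{e,e'\}$. Then
\begin{equation}\label{mobius}
\one\{x=e,\,y=e'\}=\one\{S\subseteq A_{1234}\}-\one\{S\subseteq A_{123}\}-\one\{S\subseteq A_{124}\}+\one\{S\subseteq A_{12}\}.
\end{equation}
The four projections have the same $(e,e')$ entry, because $v_3$ vanishes on $R$ and $v_4$ vanishes on $L$. Their $(e,e)$ entry is $2/3$ if $v_3$ is kept and $1/3$ otherwise. Their $(e',e')$ entry is $2/3$ if $v_4$ is kept and $1/3$ otherwise. Taking expectations in Equation \ref{mobius}, the off-diagonal terms cancel and we get
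\begin{equation*}
\bP(x=e,\,y=e')=\tfrac49-\tfrac29-\tfrac29+\tfrac19=\tfrac19.
\end{equation*}
Viewing the points as elements of $\mathbb{Z}_3$, the difference $y-x$ is therefore uniform.

Next, let $\sigma(A)\in\mathbb{Z}_3$ be the sum of the points of $A$, and let $\Omega$ be multiplication by $\omega^e$ on $\ell^2(E)$. Then $\Omega f_k=f_{k+1}$ and $\Omega g_k=g_{k+1}$. By Equation \ref{generating}, $\bE\,\omega^{\sigma(A_I)}=\det(V^*\Omega V)_I$. The only nonzero inner products $\langle\Omega v_k,v_l\rangle$ are
\begin{equation*}
\langle\Omega v_1,v_2\rangle=\frac{1+\zeta^2}{2},\qquad
\langle\Omega v_2,v_3\rangle=\langle\Omega v_3,v_1\rangle=\frac1{\sqrt2},\qquad
\langle\Omega v_2,v_4\rangle=\langle\Omega v_4,v_1\rangle=\frac{\bar\zeta}{\sqrt2}.
\end{equation*}
On $\{1,2,3\}$ and on $\{1,2,4\}$, the determinant is thus the product along a single $3$-cycle. Since $\bar\zeta^2=e^{i\pi/6}$,
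\begin{equation*}
\bE\,\omega^{\sigma(A_{124})}=\bE\,\omega^{-\sigma(A_{123})}=\frac{1+e^{i\pi/6}}{4}.
\end{equation*}

For $j\in\mathbb{Z}_3$, let $[j]\in\{0,1,2\}$ be its residue. Checking the three values shows that $[j]=1-\operatorname{Re}\omega^j-\operatorname{Im}\omega^j/\sqrt3$. Hence
\begin{equation*}
\bE\,[\sigma(A_{124})]=\bE\,[-\sigma(A_{123})]=1-\frac14-\frac{\sqrt3}{8}-\frac{1}{8\sqrt3}=\frac34-\frac{\sqrt3}{6}.
\end{equation*}
Finally, $y-x=\sigma(A_{124})-\sigma(A_{123})$, so
\begin{equation*}
[\sigma(A_{124})]+[-\sigma(A_{123})]-[y-x]\in\{0,3\}.
\end{equation*}
As $\bE\,[y-x]=1$, this non-negative random variable has mean $\frac12-\frac{\sqrt3}{3}<0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{chains}}
If $\mathcal{T}$ is a chain, take the couplings of consecutive pairs from Theorem \ref{domination} and use them as the transitions of a Markov chain. This gives a monotone coupling.

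Otherwise, let $s$ and $t$ be incomparable. Use the system in Equation \ref{system}. Let $I_r$ contain $1$ and $2$, contain $3$ exactly when $r\ge s$, and contain $4$ exactly when $r\ge t$. This map is order preserving. It sends the least element, $s$, $t$, and the greatest element to $\{1,2\}$, $\{1,2,3\}$, $\{1,2,4\}$, and $\{1,2,3,4\}$. A monotone coupling on $\mathcal{T}$ would restrict to one on these four elements, contradicting Proposition \ref{diamond}. \qed

\subsection{Proof of Proposition \ref{twovalued}}
Choose an orthonormal basis of $\ell^2(E)$ indexed by $J_1\cup J_2\cup J_3$, where the vectors indexed by $J_i$ span $G_i$. Let $\xi_i$ be the exterior product of the vectors indexed by $J_i$. In the standard basis of the exterior algebra, $\xi_i$ has coordinates $\xi_i(A)$, and $\bP^{G_i}(A)=|\xi_i(A)|^2$. For a function $h$ on subsets of $E$, let $h\xi_i$ be the multivector with coordinates $h(A)\xi_i(A)$. For multivectors $\theta_i$ of degree $|J_i|$, define the scalar $T(\theta_1,\theta_2,\theta_3)$ by
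\begin{equation*}
\theta_1\wedge\theta_2\wedge\theta_3=T(\theta_1,\theta_2,\theta_3)\,\xi_1\wedge\xi_2\wedge\xi_3.
\end{equation*}
Expanding in the standard basis gives complex weights $\tau(\pi)$ on the admissible partitions $\pi=(A_1,A_2,A_3)$ such that, for all functions $h_1,h_2,h_3$,
\begin{equation}\label{weights}
T(h_1\xi_1,h_2\xi_2,h_3\xi_3)=\sum_\pi\tau(\pi)\,h_1(A_1)h_2(A_2)h_3(A_3).
\end{equation}
Expanding in the chosen basis gives $T(\theta_1,\xi_2,\xi_3)=\langle\theta_1,\xi_1\rangle$, and likewise in the other two positions. Hence $\sum_\pi\tau(\pi)h(A_i)=\bE_ih$ for each $i$. In particular, the weights sum to one.

Put $\phi(\pi)=\sum_i\phi_i(A_i)$, $\gamma=\sum_i\bE_i\phi_i$, and $\eta_i=(\phi_i-\bE_i\phi_i)\xi_i$. Then $\sum_\pi\tau(\pi)\phi(\pi)=\gamma$, and Equation \ref{weights} gives
\begin{equation}\label{variance}
\sum_\pi\tau(\pi)(\phi(\pi)-\gamma)^2=\sum_i\|\eta_i\|^2+2T(\eta_1,\eta_2,\xi_3)+2T(\eta_1,\xi_2,\eta_3)+2T(\xi_1,\eta_2,\eta_3).
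\end{equation}
We claim that the right side has non-negative real part. Let $\eta_i[B]$, for $|B|=|J_i|$, be the coordinates of $\eta_i$ in the exterior products of the chosen basis. Note that $\eta_i[J_i]=\langle\eta_i,\xi_i\rangle=0$. For $i\ne j$, put
\begin{equation*}
n_{ij}=\sum_{B\subseteq J_i\cup J_j}|\eta_i[B]|^2.
\end{equation*}
Taking the exterior product with $\xi_3$ removes every term which meets $J_3$. So
\begin{equation*}
T(\eta_1,\eta_2,\xi_3)=\sum_{B\subseteq J_1\cup J_2}\pm\,\eta_1[B]\,\eta_2[(J_1\cup J_2)\setminus B],
\end{equation*}
and thus $2|T(\eta_1,\eta_2,\xi_3)|\le n_{12}+n_{21}$. The other two cross terms are bounded in the same way. If $\{i,j,k\}=\{1,2,3\}$, the only set of size $|J_i|$ contained in both $J_i\cup J_j$ and $J_i\cup J_k$ is $J_i$, where $\eta_i$ vanishes. Therefore $n_{ij}+n_{ik}\le\|\eta_i\|^2$. Summing these bounds proves the claim.

By assumption, $(\phi(\pi)-\alpha)(\phi(\pi)-\beta)=0$ on every admissible partition. Summing against $\tau$ shows that the left side of Equation \ref{variance} equals $(\gamma-\alpha)(\beta-\gamma)$. This number is therefore non-negative, which gives $\alpha\le\gamma\le\beta$. \qed

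\end{document}
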